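\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem0}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\fS{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title[Manifolds with middle Hodge number one]
{Projective manifolds with prescribed Hodge numbers\\ and middle Hodge number one}
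\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Simpson's construction problem for Hodge numbers in even weight $2m\leq 6$: every symmetric sequence with $h^{m,m}\geq 1$ is realized by a smooth complex projective variety of any dimension greater than $2m$. We prove the same in weights $8$ and $10$ for the sequences whose outer terms vanish. The varieties come from iterated diagonal quotients of products of curves. Their cohomology is controlled by the eigenspaces of some specific coverings of~$\PP^1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the question of which sequences $(h^{p,q})_{p+q=k}$ of nonnegative integers are the Hodge numbers of weight $k$ of a smooth complex projective variety. Such a sequence must be symmetric, that is, $h^{p,q}=h^{q,p}$. If $k=2m$ is even and the sequence is nonzero, the $m$-th power of an ample class also forces $h^{m,m}\geq 1$. The question is part of the construction problem discussed by Simpson in~\cite{Simpson}.

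For complete Hodge diamonds, the linear relations were determined in~\cite{KS}, and the problem modulo an integer was solved in~\cite{PS}. For a single weight the main result is due to Schreieder~\cite[Theorem~1]{Schreieder}. He showed that every symmetric sequence occurs, in every dimension $n>k$, if $k$ is odd, or if $k=2m$ and
\begin{equation}\label{eq:bound}
h^{m,m}\geq m\left\lfloor\frac{m+3}{2}\right\rfloor+\left\lfloor\frac{m}{2}\right\rfloor^2 .
\end{equation}
In weights $4,6,8,10$ this bound equals $5,10,16,24$. He also reached the optimal bound $h^{1,1}\geq1$ in weight two \cite[Theorem~15]{Schreieder}, and left open whether \eqref{eq:bound} is optimal for $m\geq2$.

Blowing up a point increases $h^{m,m}$ by one and does not change the other Hodge numbers of weight $2m$. Hence the whole problem lies in the case $h^{m,m}=1$. This case is very restrictive. By the Hard Lefschetz theorem, every class of type $(i,i)$, $i\leq m$, has to be proportional to a power of the polarization. This excludes products, projective bundles and blow-ups, while complete intersections have no primitive cohomology below the middle degree. Our main result is the following.

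\begin{theorem0}\label{thm:main}
Let $k=2m\in\{2,4,6,8,10\}$ and let $(h^{p,q})_{p+q=k}$ be a symmetric sequence of nonnegative integers with $h^{m,m}\geq1$. If $k\geq 8$, assume in addition that $h^{k,0}=0$. Then for every $n>k$ there is a smooth complex projective variety $X$ of dimension $n$ such that
\[
h^{p,q}(X)=h^{p,q}\qquad\text{for all }p+q=k.
\]
\end{theorem0}

Together with the odd case of~\cite{Schreieder}, this settles the problem in every weight $k\leq7$. We do not settle it in all weights: Theorem~\ref{thm:main} says nothing about even $k\geq12$, nor about $k\in\{8,10\}$ with $h^{k,0}\neq0$.

As in~\cite{Schreieder}, we use finite groups acting on products of curves and the Godeaux--Serre method~\cite{Serre}. Two more ingredients are needed to keep $h^{m,m}$ equal to one. The first one is to replace products by linear sections of joins. This multiplies the primitive cohomologies of the factors, but identifies their polarizations. The second one is the tower of coverings
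\begin{equation}\label{eq:tower}
E=\{y^4=z(z-1)\}\ \xrightarrow{\ 4:1\ }\ \PP^1_z\ \xrightarrow{\ N:1\ }\ \PP^1_t,\qquad t=z^{N-1}(z-1).
\end{equation}
Its monodromy group lies in the wreath product $\mu_4\wr\fS_N$. Hence it acts on the $N$-th power of any object with a $\mu_4$-action, and we can form the diagonal quotient of this power and the Galois closure of~\eqref{eq:tower}. This operation multiplies a given eigenclass by a class in $H^1(E)$. It creates no invariant class of small even degree, since the curves which would carry those classes are rational. After several iterations one obtains a single class of the required Hodge type, together with its conjugate.

The paper is organized as follows. The equivariant join is constructed in section~\ref{sec:join}. Section~\ref{sec:tower} deals with the tower~\eqref{eq:tower}, and the iteration is carried out in section~\ref{sec:blocks}. Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}, which ends with an example and a discussion of the limits of the method.

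\numberwithin{equation}{section}

\section{Joins of polarized manifolds}\label{sec:join}

Throughout the paper we fix integers
\[
k=2m\geq2,\qquad n>k,\qquad N\geq n,\quad N\equiv3\bmod 4 .
\]
A \emph{manifold} is a smooth connected complex projective variety, and a \emph{curve} is a manifold of dimension one. Cohomology has complex coefficients and is bigraded by Hodge type. An automorphism $g$ acts on it by $(g^{-1})^*$. Tensor and symmetric powers follow the Koszul sign rule. We write $U\simeq V$ if two bigraded spaces, or representations, are isomorphic in total degrees $\leq k$.

\subsection{Primitive cohomology}\mbox{}

Let $G$ be a finite group. A \emph{polarized $G$-manifold} is a manifold $X$ with an action of $G$, not necessarily faithful, and a $G$-linearized ample line bundle $L$. For $\omega=c_1(L)$ we set
\[
P(X):=H^*(X)/\omega H^*(X).
\]
This is a bigraded algebra with an action of $G$. By the Hard Lefschetz theorem, the choice of primitive representatives gives a map of $\CC[\omega]$-modules
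\begin{equation}\label{eq:HL}
P(X)\otimes\CC[\omega]\longrightarrow H^*(X)
\end{equation}
which is bijective in degrees $\leq\dim X+1$. In particular,
\begin{equation}\label{eq:hpq}
h^{p,q}(X)=\sum_{i\geq0}\dim P^{p-i,q-i}(X)\qquad\text{if }p+q\leq\dim X.
\end{equation}
If a normal subgroup $G_0\subset G$ acts freely, then $X/G_0$ is a polarized $G/G_0$-manifold and $P(X/G_0)=P(X)^{G_0}$.

\subsection{The equivariant join}\mbox{}

We need the Lefschetz theorem for varieties which are not complete.

\begin{theorem}[{\cite[Part~II, \S1.2]{GM}}]\label{thm:GM}
Let $V$ be a smooth connected algebraic variety, $f:V\to\PP^M$ a morphism with finite fibers, and $\Lambda\subset\PP^M$ a general linear subspace of codimension~$c$. Then the pair $(V,f^{-1}(\Lambda))$ is $(\dim V-c)$-connected. In particular, $H^d(V)\to H^d(f^{-1}(\Lambda))$ is an isomorphism for $d<\dim V-c$.
\end{theorem}

\begin{prop}\label{prop:join}
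Let $X_1,\dots,X_s$ be manifolds of dimension at least $n$, with ample line bundles $L_1,\dots,L_s$. Let $K$ be a finite group acting on the disjoint union of the $X_i$, and on the line bundle formed by the $L_i$. Then there is a polarized $K$-manifold $Z$ of dimension~$n$, on which $K$ acts freely, such that
\[
P(Z)\simeq P(X_1)\otimes\dots\otimes P(X_s)
\]
as bigraded representations of $K$.
\end{prop}

\begin{proof}
Let $Y=X_1\times\dots\times X_s$ and let $\omega_i\in H^2(Y)$ be the pull-back of $c_1(L_i)$.

\setcounter{step}{0}
\begin{step}
Construction of the join.
\end{step}

Let $A_i=\Spec\bigoplus_{e\geq0}H^0(X_i,L_i^{\otimes e})$ be the affine cone over $X_i$. The complement $A_i^\times$ of the vertex is the principal $\CC^*$-bundle associated with $L_i$, and the vertex has codimension at least $n+1$. Let $U$ be the sum of $n+1$ copies of the regular representation of $K$. Let $U^\circ$ be obtained by removing from $U$ the origin and the eigenspaces of all the elements $g\neq1$. These subspaces also have codimension at least $n+1$.

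The group $K\times\CC^*$ acts on the cone $A=A_1\times\dots\times A_s\times U$, where $\CC^*$ scales all the factors. Consider the projective variety $\Sigma=(A\setminus\{0\})/\CC^*$ and its smooth open subset
\[
\Sigma^\circ=(A_1^\times\times\dots\times A_s^\times\times U^\circ)/\CC^* .
\]
The complement of $\Sigma^\circ$ has codimension at least $n+1$, and $K$ acts freely on $\Sigma^\circ$. There is a $K$-equivariant morphism $\pi:\Sigma^\circ\to Y$. On $\Sigma^\circ$ the sheaf $\cO_\Sigma(1)$ is a $K$-linearized line bundle, isomorphic to the pull-back of each $L_i$.

\begin{step}
For $d<n$ the map $\pi^*$ induces an isomorphism
\begin{equation}\label{eq:open}
\bigl(H^*(Y)/(\omega_2-\omega_1,\dots,\omega_s-\omega_1)\bigr)^d\cong H^d(\Sigma^\circ).
\end{equation}
\end{step}

The variety $\Sigma^\circ$ is open in a vector bundle over $T=(A_1^\times\times\dots\times A_s^\times)/\CC^*$, with complement of codimension at least $n+1$. Hence we can replace $\Sigma^\circ$ by $T$. Now $T\to Y$ is a principal $(\CC^*)^{s-1}$-bundle whose Chern classes are, up to sign, the differences $\omega_i-\omega_1$. The second page of its Leray spectral sequence,
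\[
E_2^{a,b}=H^a(Y)\otimes\textstyle\bigwedge^b\CC^{s-1},
\]
is the Koszul complex of these classes. By \eqref{eq:HL} and the K\"unneth formula, $H^*(Y)$ agrees with a free $\CC[\omega_1,\dots,\omega_s]$-module in degrees $\leq n+1$. The term $E_3^{a,b}$ only involves the degrees $a-2$, $a$, $a+2$ of this module. Thus $E_3^{a,b}=0$ for $b>0$ and $a<n$, which gives~\eqref{eq:open}.

\begin{step}
A linear section.
\end{step}

The $K$-invariant functions on $A$ of a sufficiently divisible degree $e$ define a finite $K$-invariant morphism $f:\Sigma\to\PP^M$ with $f^*\cO(1)=\cO_\Sigma(e)$. Let $\Lambda$ be a general linear subspace of codimension $\dim\Sigma-n$. It misses $f(\Sigma\setminus\Sigma^\circ)$, so $Z=f^{-1}(\Lambda)$ is a $K$-stable projective subscheme of $\Sigma^\circ$. It is smooth of dimension $n$ by Bertini's theorem. By Theorem~\ref{thm:GM} it is connected, and $H^d(Z)=H^d(\Sigma^\circ)$ for $d<n$.

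We polarize $Z$ by $\cO_\Sigma(1)$, whose class is $\pi^*\omega_1$. Since $k<n$, formula \eqref{eq:open} yields
\[
P(Z)\simeq H^*(Y)/(\omega_1,\dots,\omega_s)=P(X_1)\otimes\dots\otimes P(X_s).
\]
This isomorphism is induced by the equivariant morphism $Z\to Y$, so it respects the action of $K$ and the Hodge types.
\end{proof}

\section{A tower of coverings of the projective line}\label{sec:tower}

From now on $\mu$ denotes the group of fourth roots of unity. If $V$ is a representation of $\mu$ and $u\in\ZZ/4$, then $V_u$ is the eigenspace where $\zeta\in\mu$ acts as $\zeta^u$. Its elements are said to have \emph{character}~$u$.

\subsection{The polynomial covering}\mbox{}

Let $z_1,\dots,z_N$ be the roots of $z^{N-1}(z-1)=t$, and let $F_0=\CC(z_1,\dots,z_N)$ be the splitting field over $\CC(t)$. The following facts are classical. For the polynomials with a property like \ref{poly2}, see~\cite{AZ}.

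\begin{lemma}\label{lem:poly}\mbox{}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{poly1} $\Gal(F_0/\CC(t))=\fS_N$ and $\Gal(F_0(t^{1/4})/\CC(t))=\fS_N\times\mu$.
\item\label{poly2} If $v=z_2/z_1$, then $\CC(z_1,z_2)=\CC(v)$ and
\begin{equation}\label{eq:ratio}
\frac{z_2(z_2-1)}{z_1(z_1-1)}=v^{2-N}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The local monodromy at $t=0$ is an $(N-1)$-cycle, so the Galois group is $2$-transitive. There is exactly one more finite critical value $t_*$, and its local monodromy is a transposition. Hence the group is $\fS_N$. The field $F_0\cap\CC(t^{1/4})$ is a Galois extension of $\CC(t)$ unramified at~$t_*$. Its group is a quotient of $\fS_N$ in which a transposition is trivial, so the extension is trivial. This proves~\ref{poly1}.

The equation $z_1^{N-1}(z_1-1)=z_2^{N-1}(z_2-1)$ reads $z_1-1=v^{N-1}(vz_1-1)$. Since $z_1$ is not constant and $v\neq1$, the function $v$ is not constant. We obtain
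\[
z_1=\frac{1-v^{N-1}}{1-v^N},\qquad \frac{z_2-1}{z_1-1}=v^{1-N},
\]
and \ref{poly2} follows.
\end{proof}

\subsection{Eigenspaces of the Galois closure}\label{subsec:closure}\mbox{}

Let $E$ be the curve with equation $y^4=z(z-1)$. It has genus one. We let $\zeta\in\mu$ act on it either by $y\mapsto\zeta y$ or by $y\mapsto\zeta^{-1}y$. In both cases
\begin{equation}\label{eq:E}
H^1(E)_0=H^1(E)_2=0,\qquad \dim H^1(E)_{1}=\dim H^1(E)_{-1}=1 .
\end{equation}
The line $H^1(E)_{-1}$ has type $(1,0)$ for one choice and type $(0,1)$ for the other.

Choose $y_i$ with $y_i^4=z_i(z_i-1)$ and let $D$ be the curve with function field $F_0(y_1,\dots,y_N)$. It is the Galois closure of~\eqref{eq:tower}. Let $H$ be the deck group of $D\to\PP^1_t$. The wreath product $\mu\wr\fS_N=\mu^N\rtimes\fS_N$ acts on $E^N$ by
\[
(\zeta_1,\dots,\zeta_N;\sigma)\cdot(e_i)_i=(\zeta_i\,e_{\sigma^{-1}(i)})_i .
\]
The morphism $D\to E^N$ given by the pairs $(z_i,y_i)$ is equivariant for a unique embedding $H\subset\mu\wr\fS_N$. By Lemma~\ref{lem:poly}, $H$ maps onto $\fS_N$.

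Let $H_r\subset H$ be the subgroup where $\sigma$ fixes each of the indices $1,\dots,r$. In particular, $H_N=H\cap\mu^N$. Every $\mathbf u=(u_1,\dots,u_r)\in(\ZZ/4)^r$ defines a character $\chi_{\mathbf u}=\zeta_1^{u_1}\cdots\zeta_r^{u_r}$ of~$H_r$.

\begin{prop}\label{prop:tower}
With the previous notation, the following holds.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} If $\mathbf u\in(\ZZ/4)^N$ has a zero coordinate and $\chi_{\mathbf u}$ is trivial on $H_N$, then $\mathbf u=0$.
\item\label{T2} $(H^1(D)\otimes\chi_{(u)})^{H_1}\cong H^1(E)_{-u}$ for every $u\in\ZZ/4$, and Hodge types are preserved.
\item\label{T3} $(H^1(D)\otimes\chi_{(u,-u)})^{H_2}=0$ for every $u\in\ZZ/4$.
\end{enumerate}
\end{prop}

\begin{proof}
In \ref{T1} the function $\prod_l y_l^{u_l}$ lies in $F_0$, so $g=\prod_l(z_l(z_l-1))^{u_l}$ is a fourth power in $F_0$. For each $i$ there is a place of $F_0$ over $t=0$ at which $z_i=1$. At this place $t$ and $z_i-1$ vanish to order $N-1$, and $z_l$ vanishes to order $1$ for $l\neq i$. Computing the order of $g$ we get
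\[
(N-2)u_i+\sum_{l=1}^N u_l\equiv0\bmod4,\qquad i=1,\dots,N.
\]
Since $N$ is odd, all the $u_i$ are equal, and hence they are zero.

The kernel of $\zeta_1:H_1\to\mu$ has fixed field $\CC(z_1,y_1)$. Thus the quotient of $D$ by this kernel is $E$, with its action of $\mu$. This gives~\ref{T2}.

Finally, $\chi_{(u,-u)}$ is trivial on the kernel of $\zeta_2/\zeta_1:H_2\to\mu$, whose fixed field is $\CC(z_1,z_2,y_2/y_1)$. By Lemma~\ref{lem:poly}\ref{poly2} this field is contained in $\CC(v^{1/4})$, so it is rational. Hence the kernel has no invariants in $H^1(D)$, which proves~\ref{T3}.
\end{proof}

\begin{remark}
The representations of $H$ induced from the characters $\chi_{(\pm1)}$ of $H_1$ are imprimitive hypergeometric monodromy representations, as in~\cite{BH}. Property~\ref{T3} reflects their rigidity in the sense of~\cite{Katz}. We will not use this interpretation.
\end{remark}

\section{Blocks}\label{sec:blocks}

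\subsection{Definition and powers of a block}\mbox{}

\begin{defi}
A \emph{block} is a triple $\cB=(G,C,X)$, where $G$ is a finite group, $C$ is a curve with an action of $G\times\mu$, and $X$ is a polarized $(G\times\mu)$-manifold of dimension at least~$n$. Its \emph{cohomology} is the bigraded algebra
\[
S=S(\cB):=\bigl(H^*(C)\otimes P(X)\bigr)^G,
\]
with its action of $\mu$.
\end{defi}

In other words, $S$ is the cohomology of the diagonal quotient $(C\times X)/G$ modulo the polarization of $X$. Complex conjugation exchanges $S_u^{p,q}$ and $S_{-u}^{q,p}$. We denote by $S^+$ the part of positive degree, so that $S=\CC\oplus S^+$. The class of a point of $C$ gives a nonzero element $h\in S_0^{1,1}$. We set
\[
\eta:=\sum_{i=1}^N1\otimes\dots\otimes h\otimes\dots\otimes1\in S^{\otimes N},
\]
where $h$ is placed in the $i$-th factor.

\begin{lemma}\label{lem:power}
Let $\cB$ be a block with cohomology $S$.
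\begin{enumerate}[label=\rm(\roman*)]
\item\label{pow1} There is a polarized $(\mu\wr\fS_N)$-manifold $X_\cB$ of dimension $n$, with a free action, such that $P(X_\cB)\simeq S^{\otimes N}/(\eta)$ as bigraded representations.
\item\label{pow2} If $A=S$ or $A=S_0$, then $\bigl(A^{\otimes N}/(\eta)\bigr)^{\fS_N}\simeq\Sym(A^+/\CC h)$ as bigraded spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Polarize $C$ by an invariant effective divisor and $C^N$ by the sum of its pull-backs. The group $K=(G\times\mu)\wr\fS_N$ acts on the disjoint union of $C^N$ and $N$ copies of $X$. Proposition~\ref{prop:join}, applied to these $N+1$ manifolds, gives a manifold $Z$ with a free action of $K$ and
\[
P(Z)\simeq P(C^N)\otimes P(X)^{\otimes N}=\bigl(H^*(C)\otimes P(X)\bigr)^{\otimes N}/(\eta).
\]
Taking invariants under a finite group is exact, so $X_\cB=Z/G^N$ satisfies~\ref{pow1}.

Since $A=\CC\oplus A^+$ and $N>k$, we have
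\[
(A^{\otimes N})^{\fS_N}\cong\bigoplus_{r=0}^N\Sym^r(A^+)\simeq\Sym(A^+)\cong\CC[h]\otimes\Sym(A^+/\CC h)
\]
as bigraded spaces, where $\CC[h]$ is a polynomial ring. Moreover, $A^{\otimes N}$ is a subspace of $H^*(C^N)\otimes P(X)^{\otimes N}$. By the Hard Lefschetz theorem for $C^N$, multiplication by $\eta$ is injective on it in degrees $<N$. Part~\ref{pow2} follows by counting dimensions in each bidegree.
\end{proof}

\begin{defi}\label{def:type}
Let $p,q\geq0$ and $j=p+q$, with $1\leq j\leq k$. A block has \emph{type} $(p,q)$ if its cohomology satisfies the following conditions.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $S_1$ vanishes in degrees $<j$, and in degree $j$ it is a line of Hodge type $(p,q)$.
\item\label{B2} $S_2$ vanishes in degrees $\leq j$.
\item\label{B3} In degrees $\leq k$, the space $S_0^+/\CC h$ is concentrated in odd degrees greater than $m$.
\end{enumerate}
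\end{defi}

By conjugation, $S_{-1}$ also starts in degree $j$, with a line of type $(q,p)$. The classes allowed in \ref{B3} will not affect the Hodge numbers of weight $k$: they have odd degree, and their products have degree greater than~$k$.

\subsection{Two initial blocks}\mbox{}

The \emph{elliptic block} is $\cB_E=(\{1\},E,\PP^n)$, where $\mu$ acts trivially on $\PP^n$ and acts on $E$ so that $H^1(E)_1=H^{1,0}(E)$. Its cohomology is $H^*(E)$. By \eqref{eq:E}, it has type $(1,0)$.

The \emph{Kummer block} is $\cB_K=(\fS_N,D_0,(\PP^1)^N)$. Here $D_0$ is the curve with function field $F_0(t^{1/4})$, with the action of $\fS_N\times\mu$ given by Lemma~\ref{lem:poly}. On $(\PP^1)^N$, polarized by $\cO(1,\dots,1)$, the group $\fS_N$ permutes the factors and $\mu$ acts trivially.

\begin{lemma}\label{lem:kummer}
Let $k\in\{8,10\}$. After replacing the action of $\mu$ by its inverse if necessary, $\cB_K$ has type $(2,1)$. Moreover, $S_u$ is concentrated in odd degrees for $u\neq0$, and $S_2$ vanishes in degrees $<5$.
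\end{lemma}

\begin{proof}
The algebra $P=P((\PP^1)^N)$ is concentrated in even degrees. The space $P^{2r}$ has Hodge type $(r,r)$, and it is a quotient of the permutation representation on the $r$-element subsets of $\{1,\dots,N\}$. Also $P^{\fS_N}=\CC$, since $(\PP^1)^N/\fS_N=\PP^N$. Therefore
\[
S=\CC\oplus\CC h\oplus\bigoplus_{r\geq0}S^{2r+1},\qquad S^{2r+1}=\bigl(H^1(D_0)\otimes P^{2r}\bigr)^{\fS_N}.
\]

The curve $D_0/\fS_N$ has function field $\CC(t^{1/4})$, so $S^1=0$. As $P^2$ is the quotient of $\CC^N$ by the trivial representation, $S^3$ is the space $H^1(D_0/\fS_{N-1})$ with its Hodge types shifted by $(1,1)$. The curve $D_0/\fS_{N-1}$ is given by $\tau^4=z^{N-1}(z-1)$. Since $N\equiv3\bmod4$, its ramification indices over $0,1,\infty$ are $2,4,4$. It is thus an elliptic curve on which $\mu$ acts faithfully with a fixed point. Hence $S^3$ is the sum of two conjugate lines with characters $\pm1$, of types $(2,1)$ and $(1,2)$.

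Finally, $S_0^5$ is a quotient of the first cohomology group of the curve $D_0/(\fS_{N-2}\times\mu)$. This curve has function field $\CC(z_1,z_2)$, so it is rational by Lemma~\ref{lem:poly}. Thus $S_0^+/\CC h$ is concentrated in odd degrees $\geq7$, and $7>m$.
\end{proof}

\subsection{Raising the type}\mbox{}

Given a block $\cB$, we define a new one,
\[
\cB':=(H,D,X_\cB).
\]
The group $H$ acts on $X_\cB$ through its embedding in $\mu\wr\fS_N$. The group $\mu$ acts trivially on $D$, and it acts on $X_\cB$ through the diagonal subgroup of $\mu^N$, which is central. Note that $\cB'$ depends on the choice of the action on $E$ made in \S\ref{subsec:closure}.

\begin{prop}\label{prop:raise}
Let $\cB$ be a block of type $(p,q)$, with $j=p+q<k$. Assume that one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{ca} $k\leq6$ and $\cB=\cB_E$;
\item\label{cb} $k\leq6$ and $j\geq2$;
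\item\label{cc} $k\in\{8,10\}$ and $\cB=\cB_K$;
\item\label{cd} $k\in\{8,10\}$ and $j\geq4$.
\end{enumerate}
Then $\cB'$ has type $(p+1,q)$ for one choice of the action on $E$, and type $(p,q+1)$ for the other.
\end{prop}

\begin{proof}
Let $S=S(\cB)$, $S'=S(\cB')$ and $Q=S^{\otimes N}/(\eta)$. Let $h'$ be the class of a point of $D$. We work in degrees $\leq k$ throughout. By Lemma~\ref{lem:power}\ref{pow1},
\begin{equation}\label{eq:split}
S'\simeq Q^H\ \oplus\ h'Q^H\ \oplus\ \bigl(H^1(D)\otimes Q\bigr)^H .
\end{equation}

\setcounter{step}{0}
\begin{step}\label{st:inv}
The first two summands.
\end{step}

Consider a tensor product of $N$ homogeneous eigenvectors of $S$, with characters $\mathbf u=(u_1,\dots,u_N)$ and total degree $\leq k$. Since $k<N$, some factor has degree zero, so $\mathbf u$ has a zero coordinate. By \ref{T1}, the tensor is fixed by $H_N$ only if $\mathbf u=0$. Since $H/H_N=\fS_N$, Lemma~\ref{lem:power}\ref{pow2} gives
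\[
Q^H\simeq\bigl(S_0^{\otimes N}/(\eta)\bigr)^{\fS_N}\simeq\Sym(R)\simeq\CC\oplus R,\qquad R:=S_0^+/\CC h .
\]
The last isomorphism holds because $R$ vanishes in degrees $\leq m$. Thus the first two summands of \eqref{eq:split} have character $0$. They are spanned by $1$, $h'$ and classes of odd degree greater than~$m$.

\begin{step}
Conditions \ref{B1} and \ref{B2}.
\end{step}

By Step~\ref{st:inv}, $S'_u\simeq(H^1(D)\otimes Q_u)^H$ for $u\neq0$. The character of a tensor is the sum of the characters of its factors.

A tensor of character $1$ has a factor of odd character, so its degree is at least $j$. If equality holds, this factor lies in the line $S_1^j$ and the remaining ones are scalars. As $\eta$ has character $0$ and positive degree, it follows that $Q_1$ vanishes in degrees $<j$ and that
\[
Q_1^j=\Ind_{H_1}^H(\chi_{(1)})\otimes S_1^j .
\]
Hence $S'_1$ vanishes in degrees $\leq j$. By Frobenius reciprocity and \ref{T2}, in degree $j+1$ it is the line $H^1(E)_{-1}\otimes S_1^j$. Its type is $(p+1,q)$ or $(p,q+1)$, depending on the action on $E$.

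A tensor of character $2$ has either a factor of character $2$ or two factors of odd character. Its degree is at least $\min(j+1,2j)=j+1$. Hence $S'_2$ vanishes in degrees $\leq j+1$.

\begin{step}\label{st:three}
Tensors with at most two nonscalar factors do not contribute to $(H^1(D)\otimes Q_0)^H$.
\end{step}

Write $S^{\otimes N}=\bigoplus_rT_r$, where $T_r$ is spanned by the tensors with $r$ factors in $S^+$ and the remaining ones equal to $1$. Since $H$ maps onto $\fS_N$, the representation $T_r$ is a quotient of $\Ind_{H_r}^H(S^+)^{\otimes r}$. The group $H_r$ acts on $S^+_{u_1}\otimes\dots\otimes S^+_{u_r}$ by $\chi_{\mathbf u}$. By Frobenius reciprocity, $(H^1(D)\otimes Q_0)^H$ is a graded quotient of
\begin{equation}\label{eq:terms}
\bigoplus_{r\geq0}\ \bigoplus_{u_1+\dots+u_r=0}\bigl(H^1(D)\otimes\chi_{\mathbf u}\bigr)^{H_r}\otimes S^+_{u_1}\otimes\dots\otimes S^+_{u_r}.
\end{equation}
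The term with $r=0$ is $H^1(\PP^1)=0$. The term with $r=1$ vanishes by \ref{T2} and \eqref{eq:E}. The terms with $r=2$ vanish by~\ref{T3}.

\begin{step}
Condition \ref{B3}.
\end{step}

Consider $r\geq3$ nonzero homogeneous eigenvectors of $S^+$ whose characters add up to zero, and let $d$ be the sum of their degrees. They contribute to \eqref{eq:terms} in degree $d+1$. By Steps~\ref{st:inv} and~\ref{st:three}, it is enough to prove that
\begin{equation}\label{eq:goal}
d<k\quad\Longrightarrow\quad d\text{ is even and }d\geq m .
\end{equation}

In case \ref{ca}, the degree of each factor is congruent to its character modulo $2$. Hence $d$ is even, and $d\geq r\geq3\geq m$. In case \ref{cb}, each factor has degree at least $2$. Then $d\geq6\geq k$ and there is nothing to prove.

In cases \ref{cc} and \ref{cd}, each factor has again degree at least $2$, so $d\geq6>m$. Assume that $d<k\leq10$. A factor of character $0$ must be a multiple of $h$. Indeed, otherwise \ref{B3} would give
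\[
d\geq(m+1)+2+2\geq2m=k .
\]
Let $\ell$ be the number of factors with nonzero character. Note that $\ell\neq1$, and that $d=2r$ is even if $\ell=0$.

In case \ref{cd}, $\ell\geq2$ would imply $d\geq4+4+2=10$, so $\ell=0$. In case \ref{cc} we use Lemma~\ref{lem:kummer}. If $\ell=2$, those two factors have odd degree, and $d$ is even. If $\ell=3$, one of the three characters is $2$, since three odd characters cannot add up to zero. Then $d\geq3+3+5$, which is impossible. If $\ell\geq4$, then $d\geq12$, which is also impossible. This proves~\eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:blocks}
Let $p+q=k$ and $p>q\geq0$. Assume that $k\leq6$, or that $k\in\{8,10\}$ and $q\geq1$. Then there is a block of type $(p,q)$.
\end{cor}

\begin{proof}
In the first case start from $\cB_E$, of type $(1,0)$. In the second case start from $\cB_K$, of type $(2,1)$. Then apply Proposition~\ref{prop:raise} repeatedly.
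\end{proof}

\section{Realization of Hodge numbers}\label{sec:proof}

\subsection{Proof of the main theorem}\mbox{}

We first obtain a manifold with a single pair of primitive classes of even positive degree $\leq k$.

\begin{prop}\label{prop:single}
Let $(p,q)$ be as in Corollary~{\rm\ref{cor:blocks}}. There is a polarized manifold $X_{p,q}$ of dimension $n$ such that
\[
P(X_{p,q})\simeq\CC\oplus W\oplus\overline W\oplus R,
\]
where $W$ is a line of type $(p,q)$ and $R$ is concentrated in odd degrees greater than~$m$.
\end{prop}

\begin{proof}
Let $\cB$ be a block of type $(p,q)$, with cohomology $S$. The group $\fS_N$ acts freely on~$X_\cB$, so $X_{p,q}:=X_\cB/\fS_N$ is a polarized manifold. By Lemma~\ref{lem:power},
\[
P(X_{p,q})\simeq\Sym(S^+/\CC h).
\]
Definition~\ref{def:type}, with $j=k$, gives $S^+/\CC h\simeq W\oplus\overline W\oplus R$ for $W=S_1^k$ and $R=S_0^+/\CC h$. This space vanishes in degrees $\leq m$, so its higher symmetric powers vanish in degrees $\leq k$.
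\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Apply Proposition~\ref{prop:join}, with the trivial group, to the list formed by $\PP^n$ and $h^{p,q}$ copies of $X_{p,q}$ for each $p>q$. All the manifolds in the list exist, since $h^{k,0}=0$ when $k\geq8$. Let $Z$ be the resulting manifold of dimension $n$.

In each factor of $P(Z)$ the classes of positive degree have degree greater than $m$. Hence a product of two of them has degree greater than $k$. It follows that, in even degrees $\leq k$, the space $P(Z)$ consists of $\CC$ in degree zero and of $h^{p,q}$ lines of type $(p,q)$ for each $p\neq q$ with $p+q=k$. By \eqref{eq:hpq},
\[
h^{m,m}(Z)=1,\qquad h^{p,q}(Z)=h^{p,q}\quad\text{for }p+q=k,\ p\neq q .
\]
Since $0<m<n$, the blow-up $X$ of $Z$ at $h^{m,m}-1$ distinct points has the required Hodge numbers.
\end{proof}

\subsection{An example and the limits of the method}\mbox{}

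\begin{ex}
Take $k=6$ and $n=N=7$. Starting from $\cB_E$, apply Proposition~\ref{prop:raise} five times, always raising the first index. The resulting sevenfold $X_{6,0}$ has Betti numbers
\[
b_1=b_3=0,\qquad b_2=b_4=1,\qquad b_6=3,
\]
and its Hodge numbers of weight six are $(1,0,0,1,0,0,1)$. If the other action on $E$ is used at one step, or at two steps, one obtains $(0,1,0,1,0,1,0)$ or $(0,0,1,1,1,0,0)$, respectively.
\end{ex}

\begin{remark}
The restrictions in Theorem~\ref{thm:main} come from the terms of \eqref{eq:terms} with $r=3$, for which we have no analogue of~\ref{T3}. In order to reach the type $(k,0)$, the construction has to pass through a block of type $(2,0)$. For this block the factor $S_2^3\otimes S_1^2\otimes S_1^2$ may contribute in degree~$8$. The Kummer block avoids this, but its factor $h\otimes h\otimes S_0^7$ may contribute in degree~$12$. These are limitations of the construction only. We know of no symmetric sequence with $h^{m,m}\geq1$ which cannot be realized.
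\end{remark}

\end{document}
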